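\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Likely intersections in tori via ramification at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two theorems of Dill and Gallinaro on the intersections of a geometrically non-degenerate subvariety $W$ of $\G^n$ with cosets of dimension at least $n-\dim W$. Both follow from one inequality: in any translate of a proper algebraic subgroup $H$ of such a dimension, the proportion of components that miss $W$ is $O(1/\lambda)$, where $\lambda$ is the length of the shortest non-zero exponent vector of a character that is trivial on $H$. The inequality comes from a volume estimate and from counting the zeros of a determinant on a curve. No tropical geometry, model theory, or equidistribution is needed.
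\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\C$ unless another field is named, and we identify varieties with their sets of complex points. Subvarieties are Zariski closed. An irreducible subvariety $W \subseteq \G^n$ is \textit{geometrically non-degenerate} if its image in $\G^n/J$ has dimension $\min\{\dim W, n-\dim J\}$ for each algebraic subgroup $J$. Such a $W$ meets a general translate of any subtorus $H$ with $\dim H+\dim W \geq n$, but it can miss particular translates. Dill and Gallinaro showed that this is rare, in the following two senses.

\begin{thm}[{\cite[Theorem 1.1]{DG}}]\label{thm:main}
Every irreducible geometrically non-degenerate subvariety $W \subseteq \G^n$ admits finitely many proper subtori $H_1,\dots,H_N$ of $\G^n$ with the following property. If $H$ is a subtorus with $\dim H+\dim W \geq n$ that lies in none of the $H_i$, then $W \cap zH \neq \emptyset$ for all $z \in \G^n$.
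\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{DG}}]\label{thm:main-two}
Every irreducible geometrically non-degenerate subvariety $W \subseteq \G^n$ admits finitely many proper algebraic subgroups $G_1,\dots,G_N$ of $\G^n$ with the following property. If $H$ is a subtorus with $\dim H+\dim W \geq n$ and $\zeta$ is a torsion point such that $\zeta H$ lies in none of the $G_i$, then $W \cap \zeta H \neq \emptyset$.
\end{thm}

The purpose of this paper is to give a simpler proof of these theorems. For a proper algebraic subgroup $H \subsetneq \G^n$, not necessarily connected, we set
\[ H^\perp=\{u \in \Z^n \mid x^u=1 \text{ for all } x \in H\}, \qquad \lambda(H)=\min_{u \in H^\perp \setminus \{0\}}|u|,\]
where $x^u$ is the monomial with exponent vector $u$ and $|\cdot|$ is the Euclidean norm. For $z \in \G^n$, we write $\rho_W(zH) \in [0,1]$ for the proportion of the connected components of $zH$ that are disjoint from $W$. We will deduce both theorems from the next one.

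\begin{thm}\label{thm:proportion}
If $W \subseteq \G^n$ is irreducible and geometrically non-degenerate, then there is a constant $C=C(W)>0$ such that
\[ \rho_W(zH) \leq \frac{C}{\lambda(H)}\]
for all $z \in \G^n$ and all proper algebraic subgroups $H$ with $\dim H+\dim W \geq n$.
\end{thm}

The order of magnitude is optimal. For the curve $x_1+x_2=1$ and the subgroup $H$ given by $x_1^N=1$, we have $\rho_W(H)=1/N$ and $\lambda(H)=N$.

\subsection{Likely intersections and earlier work}

Starting with \cite{BMZ}, much work has gone into showing that a subvariety of a torus seldom meets algebraic subgroups that are too small to be expected to meet it. Theorems \ref{thm:main} and \ref{thm:main-two} go in the opposite direction. We refer to the introduction of \cite{DG} for this context, and to \cite{BBDU} for recent results on likely intersections in Shimura varieties.

The only previous proof in arbitrary dimension that we know of is the one in \cite{DG}, which builds on Gallinaro's work on exponential-algebraic closedness \cite{Gal}. It shows that $z^{-1}WH$ contains a ball centered on the unit torus whose radius is independent of $z$ and $H$, and it concludes with Bilu's equidistribution theorem \cite{Bilu}. The uniformity in $z$ is the hard part. It is obtained from tropicalizations, amoebas, and initial varieties, over a non-standard extension of $\C$. In the proof below, $z$ only affects the coefficients of some equations whose degrees we bound, so this uniformity is automatic.

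Several of our ingredients have precedents. The lower bound for degrees in Proposition \ref{prop:degree} is essentially due to Habegger \cite{Hab09}, as is the idea of deriving it from Ax's theorem \cite{Ax} by compactness; see also \cite[Section 2]{Hab12}. We prove it in full, including the case of Ax's theorem that it needs, for which we follow Ax's method. Counting the zeros of a determinant of logarithmic derivatives is the idea behind the Mason--Stothers theorem \cite{Mason,Stothers} and its extensions \cite{BM,Voloch}. According to the acknowledgements of \cite{DG}, Campagna and Dill had treated the case $\dim W=1$ by means of Mason--Stothers. Finally, as in \cite{DG}, our exceptional subgroups come from short characters, and torsion cosets are handled by Galois conjugation. The new steps are Proposition \ref{prop:escape}, which carries out the count of zeros in any dimension, and the passage to disconnected subgroups, which replaces equidistribution.

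\subsection{Strategy of the proofs}

Let $d=\dim W$, and suppose that $H$ is a subtorus of codimension $d$. Choose a nearly orthogonal basis $u_1,\dots,u_d$ of $H^\perp$ in which $u_1$ is shortest. By non-degeneracy, a general translate of $H$ meets $W$ in $D \gg |u_1|\cdots|u_d|$ points.

Now suppose that $zH$ misses $W$, and move a general translate to $zH$ along a line in $\G^n/H \cong \G^d$. All $D$ intersection points must then leave the torus. They travel on a curve that is cut out of $W$ by $d-1$ equations, so that its degree is $\ll |u_2|\cdots|u_d|$. Each departing point forces a zero of a Jacobian determinant on this curve. The $u_i$ enter the determinant as coefficients and not as exponents, so its degree is bounded in terms of $W$. Hence $D \ll |u_2|\cdots|u_d|$, and $|u_1|$ is bounded.

\subsection{An application}

The upper bound for $D$ does not use non-degeneracy. This lets us remove that hypothesis from \cite[Theorem 1.4]{DG}, a possibility raised there.

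\begin{thm}\label{thm:probabilistic}
Let $W$ be any irreducible subvariety of $\G^n$ of dimension $d \geq 1$ over an algebraically closed field of characteristic $0$. Among the tuples $(u_1,\dots,u_d) \in (\Z^n)^d$ with entries in $[-N,N]$, the proportion for which
\[ W \to \G^d, \qquad x \mapsto (x^{u_1},\dots,x^{u_d})\]
is surjective tends to $1$ as $N \to \infty$.
\end{thm}

\subsection{Structure of the paper}

Section \ref{sec:preli} fixes notation and lists the classical facts that we use. The lower bound for $D$ is proved in Section \ref{sec:degree}. Section \ref{sec:ram} contains the upper bound and the proofs of Theorems \ref{thm:main}, \ref{thm:main-two}, and \ref{thm:proportion}. Theorem \ref{thm:probabilistic} is proved in Section \ref{sec:appli}.

\section{Preliminaries}\label{sec:preli}

From now on, $W \subseteq \G^n$ is an irreducible subvariety of dimension $d \geq 1$. (For $d=0$, the first three theorems are trivial, since the dimension condition forces $H=\G^n$.) The positive constants $c,C_1,C_2,C_3$ depend only on $W$.

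\subsection{Monomial maps}

The map $H \mapsto H^\perp$ is a bijection from the algebraic subgroups of $\G^n$ to the subgroups of $\Z^n$, and $H^\perp$ has rank $n-\dim H$ \cite[Section 3.2]{BG}. For $\bu=(u_1,\dots,u_d) \in (\Z^n)^d$, we define
\[ \varphi_\bu:\G^n \to \G^d, \qquad x \mapsto (x^{u_1},\dots,x^{u_d}).\]
Let $D(\bu)$ be the degree of $\varphi_\bu|_W$ if this map is dominant, and $0$ otherwise. In both cases, a general fiber of $\varphi_\bu|_W$ has $D(\bu)$ points.

Non-degeneracy will be used in the following form: if $v_1,\dots,v_l \in \Z^n$ are linearly independent and $l \leq d$, then $x^{v_1},\dots,x^{v_l}$ are algebraically independent on $W$. This is the definition, applied to the common kernel $J$ of these characters.

\subsection{Three classical inequalities}

We call a tuple of non-zero vectors $u_1,\dots,u_d \in \R^n$ \textit{reduced} if
\[ |u_1|\cdots|u_d| \leq 2^{d(d-1)/4}\,|u_1 \wedge \dots \wedge u_d|,\]
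where $|u_1 \wedge \dots \wedge u_d|$ is the $d$-dimensional volume of the parallelepiped that they span. A reduced tuple is linearly independent, and it stays reduced if its members are permuted or rescaled.

\textit{Hermite's inequality}: every subgroup of $\Z^n$ of rank $d$ has a reduced basis. See for example \cite[Section 1]{LLL}.

\textit{B\'ezout's inequality}: for non-zero polynomials $g_1,\dots,g_l$, the degrees of the irreducible components of $W \cap \{g_1=\dots=g_l=0\}$ add up to at most $\deg W \cdot \prod_i \deg g_i$. Here degrees of varieties are those of their closures in $\mathbb{P}^n$. See \cite[Example 12.3.1]{Fulton}.

\textit{Mertens' inequality}: there is an absolute constant $c_0>0$ such that the product of $1-1/p$ over the primes $p \leq Q$ is at least $c_0/\log Q$ for all $Q \geq 2$ \cite[Theorem 429]{HW}. Consequently, if $q$ has at most $Q$ distinct prime factors, then Euler's function satisfies
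\begin{equation}\label{eq:mertens}
\frac{\phi(q)}{q} \geq \Big(1-\frac1Q\Big)^Q \prod_{p \leq Q}\Big(1-\frac1p\Big) \geq \frac{c_0}{4\log Q}.
\end{equation}
This is needed only for Theorem \ref{thm:main-two}.

\subsection{Logarithmic differentials}

The following lemma goes back to Ax \cite{Ax}.

\begin{lem}\label{lem:residue}
Let $F/k$ be a finitely generated extension of fields of characteristic $0$. Let $g_1,\dots,g_l \in F^\times$, and let $b_1,\dots,b_l \in k$ be linearly independent over $\Q$. If $\sum_i b_i\,\dd g_i/g_i=0$ in $\Omega_{F/k}$, then every $g_i$ is algebraic over $k$.
\end{lem}

\begin{proof}
Suppose that $g_1$, say, is transcendental. Complete it to a transcendence basis and adjoin the other members of this basis to $k$. Then $F$ becomes a function field in one variable, in which $g_1$ is non-constant. Taking the residue at a zero $p$ of $g_1$ gives $\sum_i b_i \ord_p g_i=0$ with $\ord_p g_1>0$, a contradiction.
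\end{proof}

\section{Geometrical non-degeneracy and degrees}\label{sec:degree}

In this section we bound $D(\bu)$ from below. Let $F=\C(W)$, and for $u=(u^{(1)},\dots,u^{(n)}) \in \C^n$ consider the closed form
\[ \omega_u=\sum_{j=1}^n u^{(j)}\,\frac{\dd x_j}{x_j} \in \Omega_{F/\C}.\]
We first show that non-degeneracy, which is a condition on integer vectors, extends to real ones.

\begin{lem}\label{lem:ax}
If $W$ is geometrically non-degenerate and $u_1,\dots,u_d \in \R^n$ are linearly independent, then $\omega_{u_1} \wedge \dots \wedge \omega_{u_d} \neq 0$.
\end{lem}

\begin{proof}
Write $\omega_i=\omega_{u_i}$. Suppose that the $F$-span $E$ of the $\omega_i$ has dimension $r<d$, say with basis $\omega_1,\dots,\omega_r$. The set $k=\{f \in F \mid \dd f \in E\}$ is a field containing $\C$. Let $g_1,\dots,g_s$ be a transcendence basis of $k/\C$. The $\dd g_i$ are linearly independent elements of $E$, so $s \leq r<d$.

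If $\sum_{i \leq r}a_i\omega_i \in E$ is closed, then $\sum_{i \leq r} \dd a_i \wedge \omega_i=0$. Wedging with all of $\omega_1,\dots,\omega_r$ except $\omega_i$ gives $\dd a_i \wedge \omega_1 \wedge \dots \wedge \omega_r=0$, that is, $a_i \in k$. Thus $E_0=k\omega_1+\dots+k\omega_r$ contains $\omega_1,\dots,\omega_d$ as well as $\dd g_1,\dots,\dd g_s$. The latter vanish in $\Omega_{F/k}$, so the image of $E_0$ in $\Omega_{F/k}$ has dimension at most $r-s$ over $k$. The $k$-linear map
\[ k^n \to \Omega_{F/k}, \qquad (a_1,\dots,a_n) \mapsto \sum_j a_j\,\frac{\dd x_j}{x_j}\]
sends the $d$-dimensional span of the $u_i$ into this image. Its kernel therefore has dimension at least $d-(r-s) \geq s+1$.

Any element of the kernel can be written as $\sum_i b_iv_i$ with $v_i \in \Z^n$ and with $b_i \in k$ linearly independent over $\Q$. By Lemma \ref{lem:residue}, the $x^{v_i}$ are then algebraic over $k$. So there are $s+1$ linearly independent vectors $v \in \Z^n$ for which $x^v$ is algebraic over $k$. These $s+1 \leq d$ monomials are algebraically dependent on $W$, contrary to non-degeneracy.
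\end{proof}

Fix a coordinate ball $V$ in the smooth locus of $W$, relatively compact in a chart with holomorphic coordinates $t_1,\dots,t_d$. For $\bu \in (\R^n)^d$, define a holomorphic function $J_\bu$ on $V$ and a real number $I(\bu)$ by
\[ \omega_{u_1} \wedge \dots \wedge \omega_{u_d}=J_\bu\,\dd t_1 \wedge \dots \wedge \dd t_d, \qquad I(\bu)=\int_V |J_\bu|^2,\]
where we integrate against Lebesgue measure. Then $I$ is a polynomial in the entries of $\bu$, homogeneous of degree $2$ in each $u_i$. Since $V$ is Zariski dense in $W$, we have $I(\bu)>0$ whenever $\omega_{u_1} \wedge \dots \wedge \omega_{u_d} \neq 0$.

\begin{lem}\label{lem:volume}
For all $\bu \in (\Z^n)^d$, we have $I(\bu) \leq C_1 D(\bu)\,|u_1|\cdots|u_d|$.
\end{lem}

\begin{proof}
Give $\G^d$ the Haar measure $\prod_i \dd\log|y_i|\,\dd\arg y_i$. With respect to this measure, $\varphi_\bu|_V$ has Jacobian $|J_\bu|^2$, and almost every point has at most $D(\bu)$ preimages in $V$. By the change of variables formula, $I(\bu)$ is at most $D(\bu)$ times the measure of $\varphi_\bu(V)$.

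Let $R$ bound the norm of $(\log|x_1|,\dots,\log|x_n|)$ on $V$. Then $\varphi_\bu(V)$ lies in the set where $\big|\log|y_i|\big| \leq R|u_i|$ for all $i$, and this set has measure $(4\pi R)^d|u_1|\cdots|u_d|$.
\end{proof}

\begin{prop}\label{prop:degree}
If $W$ is geometrically non-degenerate, then $D(\bu) \geq c\,|u_1|\cdots|u_d|$ for all reduced $\bu \in (\Z^n)^d$.
\end{prop}

\begin{proof}
The reduced tuples of unit vectors in $\R^n$ form a compact set, on which $I$ is positive by Lemma \ref{lem:ax}. Let $\mu>0$ be the minimum of $I$ on this set. By homogeneity, $I(\bu) \geq \mu\,|u_1|^2\cdots|u_d|^2$ for every reduced $\bu$. Now apply Lemma \ref{lem:volume}.
\end{proof}

\section{Ramification at infinity and proofs of the main theorems}\label{sec:ram}

The next proposition is the heart of the proof. It holds whether or not $W$ is geometrically non-degenerate.

\begin{prop}\label{prop:escape}
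Let $\bu \in (\Z^n)^d$ satisfy $D(\bu)>0$ and $|u_1| \leq |u_i|$ for all $i$, and let $H=\ker\varphi_\bu$. Then
\[ \rho_W(zH)\,D(\bu) \leq C_2\,|u_2|\cdots|u_d| \qquad \text{for all } z \in \G^n.\]
\end{prop}

\begin{proof}
Write $\varphi=\varphi_\bu$, $D=D(\bu)$, and $y=\varphi(z)$.

\smallskip
\textit{Step 1: a determinant of bounded degree.} Fix polynomials $f_1,\dots,f_{n-d}$, depending only on $W$, that vanish on $W$ and have linearly independent differentials at a general point of $W$. Let $\delta$ be the sum of their degrees. Let $M$ be the $n \times n$ matrix whose rows are $u_1,\dots,u_d$ followed by
\[ \Big(x_1\frac{\partial f_i}{\partial x_1},\dots,x_n\frac{\partial f_i}{\partial x_n}\Big) \qquad (i=1,\dots,n-d).\]
Every minor of $M$, and in particular $\Delta=\det M$, is a polynomial of degree at most $\delta$.

At a point $w \in W$ in general position, the kernel of $M$ consists of the vectors $(v_1/w_1,\dots,v_n/w_n)$ with $v$ tangent to $W$ and $\dd\varphi(v)=0$. As $\varphi|_W$ is generically \'etale, this kernel is trivial. So $\Delta$ does not vanish identically on $W$.

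\smallskip
\textit{Step 2: a curve of small degree.} Choose a dense Zariski open set $U \subseteq \G^d$ such that $W \cap \varphi^{-1}(U)$ is finite \'etale over $U$ and contains no zero of $\Delta$. Let $\ell \subseteq \mathbb{A}^d$ be the line joining $y$ to some point of $U$ whose first coordinate is not $y_1$. Then $\varphi^{-1}(\ell)$ is defined by equations
\begin{equation}\label{eq:line}
x^{u_i}-y_i=a_i(x^{u_1}-y_1) \qquad (i=2,\dots,d)
\end{equation}
with $a_i \in \C$. Once denominators are cleared, the equation with index $i$ has degree at most $\sqrt n\,(|u_1|+|u_i|) \leq 2\sqrt n\,|u_i|$.

The set $Z=W \cap \varphi^{-1}(\ell \cap U)$ is a smooth, possibly disconnected curve, and it is Zariski open in $W \cap \varphi^{-1}(\ell)$. B\'ezout's inequality gives
\begin{equation}\label{eq:bezout}
\deg Z \leq (2\sqrt n)^{d-1}\deg W \cdot |u_2|\cdots|u_d|.
\end{equation}
Let $X$ be the smooth projective completion of $Z$. Let $S$ be the finite set of points $p \in X$ at which $x^{u_1}$ takes the value $y_1$ and some coordinate $x_j$ has a zero or a pole. Put $e_p=\ord_p(x^{u_1}-y_1)$. In view of \eqref{eq:bezout}, it suffices to prove that
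\begin{equation}\label{eq:count}
\rho_W(zH)\,D \leq \sum_{p \in S}e_p \leq \delta\deg Z.
\end{equation}

\smallskip
\textit{Step 3: the first inequality in \eqref{eq:count}.} Let $H^0$ be the identity component of $H$ and let $m=[H:H^0]$. We factor $\varphi$ as the quotient map $\varphi_0:\G^n \to \G^n/H^0$ followed by an isogeny $\psi$ of degree $m$. The components of $zH$ are the fibers $\varphi_0^{-1}(b)$ over the $m$ points $b \in \psi^{-1}(y)$.

Over $\psi^{-1}(U)$, the map $\varphi_0|_W$ is finite \'etale of degree $D/m$. It therefore induces a map from $X$ to the smooth completion of the smooth curve $\psi^{-1}(\ell)$, of degree $D/m$ over each component. Since $\psi$ is \'etale, the ramification index of this map at a point $p$ above $b$ is $e_p$. So the $e_p$ with $p$ above $b$ add up to $D/m$.

If $\varphi_0^{-1}(b)$ misses $W$, then every $p$ above $b$ belongs to $S$. Indeed, otherwise $(x_1(p),\dots,x_n(p))$ would be a point of $\varphi_0^{-1}(b)$, and it would lie in $W$ because $W$ is closed in $\G^n$. There are $\rho_W(zH)\,m$ such points $b$, which proves the inequality.

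\smallskip
\textit{Step 4: the second inequality in \eqref{eq:count}.} For $p \in X$, set
\[ h_p=\max\{0,-\ord_px_1,\dots,-\ord_px_n\}.\]
The divisor $\sum_p h_p[p]$ is the pull-back of the hyperplane at infinity of $\mathbb{P}^n$, so $\sum_p h_p=\deg Z$. Every minor of $M$ has order at least $-\delta h_p$ at $p$. We claim that for $\Delta$ this improves to
\begin{equation}\label{eq:local}
\ord_p\Delta \geq e_p-\delta h_p \qquad \text{if } p \in S.
\end{equation}

Let $t$ be a local coordinate at $p \in S$, and denote differentiation with respect to $t$ by a prime. Consider the column vector $\xi$ with entries $\xi_j=tx_j'/x_j$. It is holomorphic at $p$ and $\xi_j(p)=\ord_px_j$, so at least one entry $\xi_j$ is a unit at $p$. The last $n-d$ entries of $M\xi$ are zero, because the $f_i$ vanish on $X$. The first $d$ entries are $t(x^{u_i})'/x^{u_i}$. These have order at least $e_p$, because $y_i \neq 0$ and $\ord_p(x^{u_i}-y_i) \geq e_p$ by \eqref{eq:line}. Now \eqref{eq:local} follows from the $j$-th entry of the identity
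\[ \Delta\,\xi=\operatorname{adj}(M)\,(M\xi).\]

By the choice of $U$, the function $\Delta$ is non-zero on each component of $X$. Its divisor has degree zero, and so
\[ 0=\sum_{p \in X}\ord_p\Delta \geq \sum_{p \in S}e_p-\delta\sum_{p \in X}h_p=\sum_{p \in S}e_p-\delta\deg Z. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proportion}]
Suppose first that $H^\perp$ has rank $d$. Choose a reduced basis $\bu$ of $H^\perp$ in which $u_1$ is shortest. Then $H=\ker\varphi_\bu$, and Propositions \ref{prop:degree} and \ref{prop:escape} give
\[ \rho_W(zH) \leq \frac{C_2\,|u_2|\cdots|u_d|}{c\,|u_1|\cdots|u_d|} \leq \frac{C_2/c}{\lambda(H)}.\]

Now suppose that $H^\perp$ has rank $d-l$ with $l>0$. Choose $v_1,\dots,v_l \in \Z^n$ that are linearly independent modulo the real span of $H^\perp$. For a positive integer $N$, let $H' \subseteq H$ be the subgroup with
\[ H'^\perp=H^\perp+\Z Nv_1+\dots+\Z Nv_l.\]
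The orthogonal projections of the $v_i$ away from $H^\perp$ are a basis of a lattice. So if $N$ is large, every vector of $H'^\perp \setminus H^\perp$ is longer than $\lambda(H)$, and $\lambda(H')=\lambda(H)$.

The map $(x^{Nv_1},\dots,x^{Nv_l})$ sends the identity component of $H$ onto $\G^l$, so $H'$ meets every component of $H$. The induced homomorphism of component groups is thus surjective, and all components of $zH$ contain the same number of components of $zH'$. Hence $\rho_W(zH) \leq \rho_W(zH')$, and the first case applies to $H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be as in Theorem \ref{thm:proportion}. Take as the $H_i$ the identity components of the finitely many groups $\{x^u=1\}$ with $u \in \Z^n$ and $0<|u| \leq C$. If $H$ is a subtorus with $\dim H+d \geq n$ and $W \cap zH=\emptyset$ for some $z$, then $H$ is proper and $\rho_W(zH)=1$. Therefore $\lambda(H) \leq C$, and $H$ lies in one of the $H_i$.
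\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-two}]
Let $K \subseteq \C$ be a finitely generated field of definition for $W$, so that $\kappa=[K \cap \overline{\Q}:\Q]$ is finite. Fix a positive integer $N$ so large that
\begin{equation}\label{eq:choice}
\frac{c_0}{4\kappa\log Q}>\frac{C}{N}, \qquad \text{where } Q=(2N+1)^n.
\end{equation}
Take as the $G_i$ the groups $\{x^u=1\}$ with $u \in \Z^n$ and $0<|u| \leq N$. Let $H$ be a subtorus with $\dim H+d \geq n$ and let $\zeta$ be a torsion point. We assume that $\zeta H$ misses $W$ and lies in no $G_i$, and we derive a contradiction.

Let $m$ be the order of $\zeta$ modulo $H$. For each $u \in H^\perp$ with $0<|u| \leq N$, the $m$-th root of unity $\zeta^u$ is different from $1$; we select a prime dividing its order. At most $Q$ primes are selected. Write $m=qq'$, where $q$ is composed of selected primes and $q'$ is divisible by none of them. Let $H'$ be the group generated by $H$ and $\zeta^{q'}$, which is proper because $H$ is. For each $u$ as above we have $(\zeta^{q'})^u \neq 1$, and so $\lambda(H')>N$.

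The coset $\zeta H'$ has $q$ components, namely the $\zeta^aH$ with $a \in \Z/m\Z$ and $a \equiv 1 \bmod q'$. Since $q$ and $q'$ are coprime, the invertible $a$ among these form a subgroup $A \subseteq (\Z/m\Z)^\times$ of order $\phi(q)$.

The action of $\operatorname{Aut}(\C/K)$ on the group $\mu_m$ of $m$-th roots of unity defines a second subgroup $B \subseteq (\Z/m\Z)^\times$, of index $[K \cap \Q(\mu_m):\Q] \leq \kappa$. If $\sigma \in \operatorname{Aut}(\C/K)$ induces $a \in B$, then $\sigma(W)=W$ and $\sigma(\zeta H)=\zeta^aH$, the latter because the quotient map by $H$ is given by monomials. So $\zeta^aH$ misses $W$ for every $a \in B$. Using \eqref{eq:mertens} and Theorem \ref{thm:proportion}, we obtain
\[ \frac{c_0}{4\kappa\log Q} \leq \frac{\phi(q)}{\kappa q} \leq \frac{\#(A \cap B)}{q} \leq \rho_W(\zeta H') \leq \frac{C}{N},\]
which contradicts \eqref{eq:choice}.
\end{proof}

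\section{An application}\label{sec:appli}

For an arbitrary $W$, the polynomial $I$ may vanish at linearly independent tuples. It is still not the zero polynomial, and this is enough for a density statement.

\begin{proof}[Proof of Theorem \ref{thm:probabilistic}]
The variety $W$ is defined over a countable algebraically closed field, which embeds into $\C$, and surjectivity is unaffected by extending an algebraically closed base field. We may thus work over $\C$. Some $d$ of the coordinates are algebraically independent on $W$, so $I \neq 0$.

Suppose that $\bu$ has entries in $[-N,N]$ and that $\varphi_\bu|_W$ is not surjective. If $D(\bu)>0$, then $W$ misses an entire coset of $\ker\varphi_\bu$, and Proposition \ref{prop:escape} gives $D(\bu) \leq C_2(\sqrt n\,N)^{d-1}$. This bound also holds if $D(\bu)=0$. By Lemma \ref{lem:volume},
\[ I(\bu/N)=N^{-2d}I(\bu) \leq C_3/N.\]
So for any $\varepsilon>0$ and all large $N$, the point $\bu/N$ lies in the compact set $E_\varepsilon=\{\mathbf{v} \in [-1,1]^{nd} \mid I(\mathbf{v}) \leq \varepsilon\}$. The upper limit of the proportion of such $\bu$ is therefore at most $2^{-nd}\operatorname{vol}(E_\varepsilon)$. This tends to $0$ with $\varepsilon$, since the zero set of a non-zero polynomial has measure zero.
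\end{proof}

\begin{thebibliography}{BBDU26}

\bibitem[Ax71]{Ax}
J. Ax, \textit{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem[BBDU26]{BBDU}
G. Baldi, G. Binyamini, C. Daw, and D. Urbanik, \textit{On the likelihood of likely intersections}, preprint (2026), arXiv:2612.07478.

\bibitem[Bil97]{Bilu}
Y. Bilu, \textit{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem[BG06]{BG}
E. Bombieri and W. Gubler, \textit{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BMZ99]{BMZ}
E. Bombieri, D. Masser, and U. Zannier, \textit{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), no. 20, 1119--1140.

\bibitem[BM86]{BM}
W. D. Brownawell and D. W. Masser, \textit{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

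\bibitem[DG25]{DG}
G. A. Dill and F. Gallinaro, \textit{Likely intersections in powers of the multiplicative group}, preprint (2025), arXiv:2506.07550.

\bibitem[Ful98]{Fulton}
W. Fulton, \textit{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gal23]{Gal}
F. Gallinaro, \textit{Exponential sums equations and tropical geometry}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No. 49.

\bibitem[Hab09]{Hab09}
P. Habegger, \textit{On the bounded height conjecture}, Int. Math. Res. Not. (2009), no. 5, 860--886.

\bibitem[Hab12]{Hab12}
P. Habegger, \textit{Effective height upper bounds on algebraic tori}, preprint (2012), arXiv:1201.3255.

\bibitem[HW08]{HW}
G. H. Hardy and E. M. Wright, \textit{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[LLL82]{LLL}
A. K. Lenstra, H. W. Lenstra, Jr., and L. Lov\'asz, \textit{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

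\bibitem[Mas84]{Mason}
R. C. Mason, \textit{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem[Sto81]{Stothers}
W. W. Stothers, \textit{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981), 349--370.

\bibitem[Vol85]{Voloch}
J. F. Voloch, \textit{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), no. 2, 29--39.

\end{thebibliography}

\end{document}
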